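# ABSENCE OF THE TRUE DIELECTRIC STATE IN A QUANTUM COULOMB SYSTEM AT NONZERO TEMPERATURE

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system of point electrons and nuclei is considered at arbitrary temperature $T>0$ and arbitrary chemical potentials. All particles are quantum fermions of finite mass. It is proved that the inverse static permittivity, measured with an external potential of any fixed amplitude, however small, has a nonpositive upper limit at long wavelengths. The system is therefore never a "true" dielectric. No expansion and no assumption on correlations is used. The proof rests on a relation that expresses the electrostatic potential through the nearby particle configuration.

PACS numbers: 05.30.Fk, 52.25.Kn, 52.25.Mq, 77.22.Ch

**1. Long wavelength response of a Coulomb system: dielectric or conductor.**

The static permittivity of a homogeneous medium relates the total potential to the applied one:
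$$U^{tot}(q)=U^{ext}(q)/\varepsilon(q,0).\tag{1}$$
Assuming the polarization operator to be regular at small $q$, Bobrov and Trigger [1] obtained $\varepsilon(q,0)\simeq\varepsilon_0+\kappa^2/q^2$. They ordered the states of matter from the "true" dielectric ($\kappa=0$, $\varepsilon_0$ finite) to the "ideal" conductor ($\kappa=\infty$), and remarked that the distinction should be only relative at $T>0$. Their formula does not decide whether the dielectric limit is attained.

The expected behavior is perfect screening, $1/\varepsilon\to0$ [2]. For quantum systems it has been derived under assumptions on the decay of correlations [3], and from graph expansions whose convergence is not controlled [4]. Debye screening is proved for dilute classical gases [5]. The existence of dielectric phases of real atoms is among the open questions listed in [6].

We take finitely many species of fermions, with masses $m_a$ and nonzero charges $e_a$ of both signs. Spin states count as separate species. This includes hydrogen and any mixture of isotopes of odd mass number. The particles occupy the cube $\Omega=(-L,L)^3$, with integer $L$ and Dirichlet walls, in the grand canonical ensemble at $T=1/\beta$. With $\hbar=1$,
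$$H_0=K+V-\sum_a\mu_aN_a,\quad K=\sum_i\frac{p_i^2}{2m_i},\quad V=\sum_{i<k}\frac{e_ie_k}{|x_i-x_k|},\quad \phi(x)=\sum_i\frac{e_i}{|x-x_i|}.\tag{2}$$

Let $\sigma\not\equiv0$ be smooth with compact support, and let $U^{ext}$ be the potential of the charge density $\sigma_R(x)=R^{-2}\sigma(x/R)$. Its amplitude is independent of $R$ and its field is of order $1/R$. In the Gibbs state of $H_s=H_0+s\sum_ie_iU^{ext}(x_i)$ the total potential is $U^{tot}_s=sU^{ext}+\langle\phi\rangle_s$. For $s_1<s_2$ define
$$\frac1{\varepsilon_R}=\frac{\int\sigma_R\,(U^{tot}_{s_2}-U^{tot}_{s_1})}{(s_2-s_1)\int\sigma_RU^{ext}}.\tag{3}$$
In a medium obeying (1), this is the average of $1/\varepsilon(q,0)$ with weight $|\sigma_R(q)|^2/q^2$. In a true dielectric it tends to $1/\varepsilon_0>0$. We prove that **for all $T>0$, all $\mu_a$, all $\sigma$ and all $s_1<s_2$,**
$$\limsup_{R\to\infty}\ \limsup_{L\to\infty}\ \frac1{\varepsilon_R}\le0.\tag{4}$$

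The amplitudes may be arbitrarily small, but they stay fixed as $R\to\infty$. Thus (4) bounds the mean of the linear response coefficient over every interval of $s$, not its value at the single point $s=0$. Overscreening is not excluded; a sufficient condition for the limit to be zero is given at the end.

At $T>0$ matter contains rare, large, nearly empty regions. The dilute plasma inside them fixes their potential, so they serve as reference electrodes. This makes the potential a local observable, and (4) follows by concavity. The idea that a local equilibrium state determines the chemical potential goes back to Griffiths and Ruelle [7].

**2. Electrostatic inequalities.**

Positive constants $C,c$ depend only on $T,m_a,e_a,\mu_a$ unless stated otherwise. Operator inequalities are meant for quadratic forms. We write $j_i=j(x_i)$, and $\mathcal B_\rho$ is the ball of radius $\rho$ about the origin. The origin may be replaced throughout by any point within distance $L/2$ of it.

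Let $d_i$ be the distance from particle $i$ to its nearest neighbor of any species. For fermions with finitely many internal states, Theorem 5 of [8] gives
$$K\ge c\sum_id_i^{-2}.\tag{5}$$
Put $r_i=\min(1,d_i/4)$. Denote by $\phi_j$ and $V_j$ the potential and Coulomb energy of the charges $j_ie_i$. Let $\tilde\phi_j$ be their potential after smearing over the disjoint spheres of radii $r_i$. As in [9], Newton's theorem gives
$$D_j\equiv\frac1{8\pi}\int|\nabla\tilde\phi_j|^2=V_j+\sum_i\frac{e_i^2j_i^2}{2r_i},\qquad\int(\phi_j-\tilde\phi_j)^2\le C\sum_ij_i^2.\tag{6}$$

For $\ell\ge1$ let $\theta$ be a fixed smooth nonincreasing function of $|x|/\ell$, equal to 1 on $\mathcal B_{4\ell}$ and proportional to $(\ell/|x|)^2$ outside $\mathcal B_{5\ell}$. Set
$$N_\theta=\sum_i\theta_i^2,\quad I=\sum_i\frac{\theta_i^2}{r_i^2},\quad K_\theta=\sum_i\frac{p_i\theta_i^2p_i}{2m_i},\quad\Psi=\int_{\mathbb R^3}\frac{\theta^2\phi^2\,dx}{(\ell+|x|)^2}.\tag{7}$$
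Young's inequality gives $A\le\delta r^{-2}+C_\delta A^{5/2}r^3$ and $r^{-1}\le\delta r^{-2}+C_\delta r^3$. Since the balls of radii $r_i$ are disjoint, for $b\ge1$ we obtain
$$\sum_i\theta_i^2\,(b+r_i^{-1}+\ln\theta_i^{-2})\le\delta I+C_\delta b^{5/2}\ell^3.\tag{8}$$

A function $0\le\alpha\le1$ splits a state $\Gamma$ into $\Gamma_{in}$ and $\Gamma_{out}$ [10]. One second-quantizes the isometry $\psi\mapsto\sqrt\alpha\,\psi\oplus\sqrt{1-\alpha}\,\psi$ and takes the two partial traces. This splitting has three properties:

- Each particle position goes independently to $\Gamma_{in}$ with probability $\alpha_i$. Hence $\langle V\rangle_{in}=\langle V_\alpha\rangle$ and $\langle V\rangle_{out}=\langle V_{1-\alpha}\rangle$.
- The entropies satisfy $S(\Gamma)\le S(\Gamma_{in})+S(\Gamma_{out})$.
- The two kinetic energies add up to $\langle K\rangle+\langle\sum_i(|\nabla\sqrt\alpha|^2+|\nabla\sqrt{1-\alpha}|^2)_i/2m_i\rangle$.

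Apply (5) to $\Gamma_{in}$ for a cutoff $\alpha$ equal to 1 within distance 4 of a unit cell. Summing over cells with weights $\theta^2$ and using (8) gives
$$I\le C(K_\theta+\ell^3).\tag{9}$$

Now let $j$ be bounded and smooth, with $|\nabla^kj|\le C\theta(\ell+|x|)^{-k}$ for $k=1,2$. The function $v_j=j\phi-\phi_j$ satisfies $\Delta v_j=2\nabla\cdot(\phi\nabla j)-\phi\Delta j$. Multiplying by $v_j$ and using Hardy's inequality, we find
$$\int|\nabla v_j|^2\le C\Psi.\tag{10}$$
Expansion of the square gives
$$\int|\nabla v_j|^2=\int|\nabla j|^2\phi^2-4\pi\sum_{i<k}\frac{e_ie_k(j_i-j_k)^2}{|x_i-x_k|}.$$
This is immediate for smooth charge densities and extends to point charges because the last kernel is continuous and vanishes on the diagonal. Therefore, for a finite family of such functions,
$$\sum j^2=1\quad\Longrightarrow\quad\Big|V-\sum V_j\Big|\le C\Psi.\tag{11}$$

Finally, we define the local energy
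$$h=C_0(K_\theta+\ell^3)+V_\theta+\Psi.\tag{12}$$
By (6) and (9), a fixed large $C_0$ ensures that $N_\theta,I,K_\theta,D_\theta,\Psi$ and $\ell^3$ are all at most $Ch$.

**3. Local bounds at arbitrary thermodynamic parameters.**

Let $H=H_0+B$, where $B$ is a real function of the configuration. Suppose its *increments*, the changes caused by adding one particle, are at most $b$ in modulus, with $b\ge1$. We may take $B=0$ on the vacuum. Let $\mathcal F=\langle H\rangle-TS$. In this section $\Gamma$ is the Gibbs state of $H-\eta h$, with $0\le\eta\le\ell^{-2}$ and $\ell$ larger than a constant.

Relations (6), (8), (9) with $\ell=L$ give $H\ge c(K+D_1+N)-C_bL^3$. Relation (11) and Hardy's inequality give $h\le C(K+D_1+L^3)$. So $\Gamma$ exists, and comparison with the vacuum yields $\langle D_1+N\rangle\le C_bL^3$. The region outside $\Omega$ therefore contributes at most $C_b\ell^4/L$ to $\langle\Psi\rangle$.

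First we remove particles, choosing $1-\alpha=(1-\theta^2/4)^{1/2}$, so that $\theta^2/8\le\alpha\le\theta^2/4$. Since $h\ge0$, the Gibbs principle and (11) imply
$$\eta\langle h\rangle\ge\mathcal F(\Gamma)-\mathcal F(\Gamma_{out})\ge\langle K\rangle_{in}-TS(\Gamma_{in})+\tfrac14\langle V_\theta\rangle-C\langle\Psi+bN_\theta\rangle.$$
Here $\langle K\rangle_{in}\ge c\langle K_\theta\rangle-C\langle N_\theta\rangle$. The Gibbs principle for $K/2+T\sum\ln\theta_i^{-2}$ and the Golden–Thompson inequality give
$$\tfrac12\langle K\rangle_{in}-TS(\Gamma_{in})\ge-T\Big\langle\sum\theta_i^2\ln\theta_i^{-2}\Big\rangle-C\ell^3.$$
With (6), (8) and (9), it follows that
$$\langle h\rangle\le C\langle\Psi\rangle+Cb^{5/2}\ell^3.\tag{13}$$

To bound $\Psi$ we insert particles. In the Gibbs state of a Hamiltonian $\mathcal H$, the spectral representation and $e^{-y}\ge1-y$ give the energy–entropy inequality [11]
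$$\langle\mathcal O^*[\mathcal H,\mathcal O]\rangle\ge(\lambda+T)\langle\mathcal O^*\mathcal O\rangle-Te^{\beta\lambda}\langle\mathcal O\mathcal O^*\rangle,\qquad\lambda\in\mathbb R.\tag{14}$$
Fix a species and take $\mathcal O_k=a^*(fe^{ikx})Y$. Here $f$ is smooth, real, normalized and supported in a region $Q$. The factor $Y$ is a smooth bounded real function of the configuration, unaffected by particles in $Q$.

Let $P(k)$ be an even probability density and $\gamma=(2\pi)^3fP(p)f$. Let $\mathsf K$ be the one-particle kinetic operator in $\mathcal H$, and $u(y)$ the increment of the potential part of $\mathcal H$ when a particle is added at $y$. With $n_Q$ the number of particles in $Q$,
$$\begin{aligned}\int P(k)\langle\mathcal O_k^*[\mathcal H,\mathcal O_k]\rangle dk\le{}&\Big\langle Y^2\Big(\operatorname{tr}\mathsf K\gamma+\int f^2u+\|\mathsf K\gamma\|n_Q\Big)\Big\rangle\\&+\Big(\|\gamma\|\langle Y^2n_Q\rangle\Big\langle Y^2\int f^2u^2\Big\rangle\Big)^{1/2}+C\Big\langle\sum_i|\nabla_iY|^2\Big\rangle.\end{aligned}\tag{15}$$

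To see this, note that $aa^*\le1$ commutes with $Y$ and $[\mathcal H,Y]$. The term containing $[\mathcal H,Y]$ therefore reduces to a double commutator, which gives the last term of (15). In the rest use $[\mathcal H,a^*(f)]=a^*(\mathsf Kf)+\int f(y)a^*(y)u(y)dy$ and normal order. The contractions give $\operatorname{tr}\mathsf K\gamma+\int f^2u$. There remain the second quantization of $-\mathsf K\gamma$ and the term $-\int a^*(y)a(\gamma(\cdot,y))u(y)dy$. The latter is bounded by the Schwarz inequality, since $\|a(\gamma(\cdot,y))\|^2=\gamma^2(y,y)\le\|\gamma\|f(y)^2$.

Divide $\Omega$ into unit cells $Q$ with centers $x_Q$. Put $\phi_Q=\sum_ie_i\zeta_0(x_i-x_Q)$, where $\zeta_0$ is smooth, vanishes for $|x|\le1$ and equals $1/|x|$ for $|x|\ge2$. Thus $\phi_Q$ is an average of $\phi$ near $Q$ with the signed weight $-\Delta\zeta_0/4\pi$, whose integral is 1. For $\mathcal H=H-\eta h$ define
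$$O_Q^2=\sum_a\int_Q(u_a-e_a\phi_Q)^2,\qquad J_Q=\sum_i|\nabla\zeta_0(x_i-x_Q)|^2.$$
Then
$$\sum_Q\theta^2(x_Q)\Big[\int_Q(\phi-\phi_Q)^2+O_Q^2+n_Q^{5/3}+J_Q\Big]\le C(h+b^2\ell^3).\tag{16}$$
The four terms are estimated as follows.

- Write $\theta\phi=(\tilde\phi_\theta+v_\theta)+(\phi_\theta-\tilde\phi_\theta)$. The first term is bounded by (6), (10) and the Poincaré and Hardy inequalities.
- We have $|u_a-e_a\phi|\le Cb+C\eta(\theta|\phi_\theta|+1+\Psi^{1/2})$, and $\int\theta^4\phi_\theta^2\le C\ell^2(D_\theta+N_\theta)$ by Hardy's inequality.
- Hölder's inequality and disjointness give $n_Q^{5/3}\le C\sum_{x_i\in Q}r_i^{-2}$.
- The convolution of $\theta^2$ with $(1+|x|)^{-4}$ is at most $C\theta^2$.

Take $Y=Y_0(\pm\phi_Q/\nu)$, where $\nu$ is a large power of 2. Here $0\le Y_0\le1$ is smooth, equals 1 on $[1,2]$ and vanishes outside $[1/2,4]$. Choose a species with $e_a\phi_Q<0$ on the support of $Y$. Let $P$ be uniform on $k^2\le c_0\nu$, with $c_0$ small. Then $\operatorname{tr}\mathsf K\gamma\le C(1+c_0\nu)$, $\|\gamma\|\le C\nu^{-3/2}$ and $\|\mathsf K\gamma\|\le C\nu^{-1/2}$. Relations (14) with $\lambda=0$ and (15) give
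$$c\nu\langle Y^2\rangle\le\langle Y^2(O_Q+\nu^{-1/2}n_Q)\rangle+\nu^{-3/4}\langle Y^2n_Q\rangle^{1/2}\langle Y^2(\nu^2+O_Q^2)\rangle^{1/2}+\nu^{-2}\langle J_Q\rangle.$$
After multiplication by $\nu$, Young's inequality yields
$$\nu^2\langle Y^2\rangle\le C\langle Y^2(O_Q^2+n_Q^{4/3})\rangle+C\nu^{-1}\langle J_Q\rangle.\tag{17}$$

Sum over $\nu$ and both signs, and then over $Q$ using (16). This gives $\langle\int_\Omega\theta^2\phi^2\rangle\le C\langle h\rangle+Cb^2\ell^3$. The part of $\Psi$ inside $\Omega$ carries an extra factor $\ell^{-2}$, so it is absorbed in (13). Therefore, for $\ell\ge\ell_0$ and $L\ge L_0(b,\ell)$,
$$\langle h\rangle+\Big\langle\int_\Omega\theta^2\phi^2\Big\rangle\le Cb^{5/2}\ell^3,\qquad\langle\Psi\rangle\le Cb^{5/2}\ell.\tag{18}$$
Integration over $\eta$ gives
$$\operatorname{Tr}e^{-\beta(H-\eta h)}\le e^{C\eta b^{5/2}\ell^3}\operatorname{Tr}e^{-\beta H}.\tag{19}$$
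Taking $\eta=0$, $\ell=\ell_0$ and moving the origin, we have for every unit cell in the central region
$$\Big\langle\sum_{x_i\in Q}r_i^{-2}+\int_Q\phi^2\Big\rangle\le Cb^{5/2}.\tag{20}$$

**4. The potential in a rarefied region.**

Let $w(x)/w_0\in[0,1]$ be a fixed smooth function of $|x|/\ell$, equal to 1 on $\mathcal B_{2\ell}$ and supported in $\mathcal B_{3\ell}$. We couple $w$ to the mass, like a gravitational potential:
$$H=H_0+\sum_ie_iU(x_i)+B,\qquad H'=H+\sum_im_iw(x_i).\tag{21}$$
Assume $|U|\le u_0$ and $|\nabla U|\le\ell^{-4}$, and let the increments of $B$ be at most $\ell^{-1/2}$. Section 3 applies with $b=C(1+u_0+w_0)$.

In this section $\Gamma$ and $\mathcal F$ refer to $H'$. The symbol $o(1)$ refers to the limits $L\to\infty$, $\ell\to\infty$, $w_0\to\infty$, taken in this order and uniformly in $U$ and $B$.

Let $\varphi_*$ minimize the sum of the ideal densities
$$z_a(\varphi)=(m_aT/2\pi)^{3/2}e^{\beta(\mu_a-m_aw_0-e_a\varphi)}.\tag{22}$$
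Write $z_a=z_a(\varphi_*)$, $z=\sum z_a$ and $\mu_a^*=\mu_a-m_aw_0-e_a\varphi_*$. Then $\sum e_az_a=0$ and $z\le Ce^{-cw_0}$, so $zb^{5/2}\to0$. Let $\mathcal F_*$ be the free energy functional of $H_*=K+V-\sum\mu_a^*N_a$.

Split $\Gamma$ with $\alpha$ equal to the squared sine of a smooth function of $x/\ell$, such that $\alpha=1$ on $\mathcal B_\ell$ and $\alpha=0$ outside $\mathcal B_{(1+z^2)\ell}$. Apply (11) to $\alpha$, $1-\alpha$ and $\sqrt{2\alpha(1-\alpha)}$. The third function is supported in a thin layer, and by (6) and (20) its mean Coulomb energy is at least $-Cb^{5/2}z^2\ell^3$.

At fixed $w_0$, the localization errors are $O(\ell)$. So is the mean charge of $\Gamma_{in}$, which equals $-\int\langle\phi\rangle\Delta\alpha/4\pi$. The change of $B$ is $O(\ell^{5/2})$. Hence
$$\mathcal F(\Gamma)\ge\mathcal F(\Gamma_{out})+\mathcal F_*(\Gamma_{in})-o(1)\,z\ell^3.$$

Let $0\le f_0\le1$ be a smooth function of $|x|/\ell$, supported in $\mathcal B_\ell$ and equal to 1 on $\mathcal B_{(1-z^2)\ell}$. Fill the ball left empty by $\Gamma_{out}$ with the quasi-free state whose one-particle matrices are $\gamma_a=f_0g_af_0$, where $g_a=e^{-\beta(p^2/2m_a-\mu_a^*)}$.

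This state has zero mean charge density and nonpositive exchange energy. Its entropy is at least $\sum_a\operatorname{tr}(-\gamma_a\ln\gamma_a+\gamma_a-\gamma_a^2)$. Jensen's trace inequality gives $-\operatorname{tr}\gamma_a\ln\gamma_a\ge-\operatorname{tr}f_0(g_a\ln g_a)f_0$. The filling thus changes the free energy by at most $-Tz|\mathcal B_\ell|(1-o(1))$. Since $\Gamma$ minimizes $\mathcal F$,
$$\mathcal F_*(\Gamma_{in})\le-Tz|\mathcal B_\ell|(1-o(1)).\tag{23}$$

We also need the ideal gas limit, known in canonical form from [12]. Smearing over spheres of radii $d_i/2$ gives $V\ge-\sum e_i^2/d_i$. By (5),
$$K+V\ge(1-\delta)K-\delta N-C_\delta N',$$
where $N'$ counts the particles having a neighbor within a distance $\rho_\delta$.

The Golden–Thompson inequality and Hadamard's determinant inequality bound the corresponding partition function by that of a classical ideal gas, multiplied by the Poisson mean of $e^{\beta C_\delta N'}$. Each close pair lies in one cube of one of eight shifted grids of spacing $2\rho_\delta$. By Hölder's inequality and independence of the cubes, that mean is at most $\exp(C_\delta z^2\ell^3)$. Thus in the ball $\mathcal B_{(1+z^2)\ell}$, for $0<\lambda\le1$,
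$$\ln\operatorname{Tr}e^{-\beta H_*+\lambda N}\le e^\lambda z|\mathcal B_\ell|(1+o(1)).\tag{24}$$
The Gibbs principle and (23) give $\lambda\langle N\rangle_{in}\le z|\mathcal B_\ell|(e^\lambda-1+o(1))$, with $\lambda$ arbitrarily small. Put $f=f_0/\|f_0\|_2$, and let $n_a$ be the mean density of species $a$ averaged with weight $f^2$. Then
$$\sum_an_a\le z(1+o(1)).\tag{25}$$

Now use (15) with this $f$, $Y=1$ and the Maxwell distribution $P$. We have $\|\gamma\|+\|\mathsf K\gamma\|\le C\ell^{-3}$ and $\langle n_Q\rangle\le Cz\ell^3$, while (20) gives $\langle\int f^2u^2\rangle\le Cb^{5/2}$. The right side of (15) is therefore
$$\tfrac32T-\mu_a+m_aw_0+e_a\varphi+o(1),\qquad\varphi=U(0)+\langle\bar\phi\rangle,\quad\bar\phi=\int f^2\phi.$$
In (14) choose $\lambda=k^2/2m_a-\tau_a$, where $\tau_a=T\ln[n_a(2\pi/m_aT)^{3/2}]$. The mean occupations of the modes $fe^{ikx}$ integrate to $n_a$ with the measure $dk/(2\pi)^3$. So the left side of (15) is at least $\frac32T-\tau_a-Cn_a(1+|\ln n_a|)$. This gives
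$$n_a\ge z_a(\varphi)(1-o(1)).\tag{26}$$
On the other hand, neutrality implies, with $y=\beta(\varphi-\varphi_*)$,
$$\sum_az_a(\varphi)\ge z\Big[1+\min_a(e^{-e_ay}-1+e_ay)\Big].$$
Comparison with (25) and (26) shows that the mean potential is fixed:
$$\langle\Phi\rangle=o(1),\qquad\Phi=U(0)+\bar\phi-\varphi_*.\tag{27}$$

**5. A slowly varying gravitational potential as a classical weight.**

We now transfer (27) from the Hamiltonian $H'$ to spontaneous rarefactions in the Gibbs state of $H$. From here on the increments of $B$ are at most $\ell^{-4}$. Put $Z'=\operatorname{Tr}e^{-\beta H'}$, and let $\|\cdot\|_2$ be the Hilbert–Schmidt norm.

Let $A_\tau$, $0\le\tau\le\beta/2$, be measurable, uniformly closed sectorial forms with the common Dirichlet form domain in each sector of fixed particle numbers. The equation $\partial_\tau\psi=-A_\tau\psi$ has a unique propagator $\mathcal T$ over this interval, holomorphic in any parameter entering $A_\tau$ linearly [13].

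Let $\lambda_j(\tau)$ be the increasing eigenvalues of $\operatorname{Re}A_\tau$. The Gram determinant of $k$ solutions decays at a rate of at least $2\sum_{j\le k}\lambda_j$. So the product of the $k$ largest singular values of $\mathcal T$ is at most $\exp(-\int\sum_{j\le k}\lambda_jd\tau)$. Weak majorization and Jensen's inequality, followed by summation over sectors, give
$$\|\mathcal T\|_2^2\le\sup_\tau\operatorname{Tr}e^{-\beta\operatorname{Re}A_\tau}.\tag{28}$$
Let $\mathcal H$ have partition function $Z$. Suppose that for the family $\mathcal H+\omega(A_\tau-\mathcal H)$ the right side of (28) is at most $2Z$ throughout the complex disc $|\omega|\le\Lambda$, with $\Lambda>1$. The Schwarz lemma then gives
$$\|\mathcal T-e^{-\beta\mathcal H/2}\|_2\le3\sqrt Z/\Lambda.\tag{29}$$

For a smooth function $G_\tau$ of the configuration with $G_0=0$, conjugation as in [14] shows that $e^{-G_\tau}e^{-\tau H}$ has the generator
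$$H+\dot G_\tau-J(G_\tau)-\mathcal D(G_\tau),\quad J(G)=\sum_i\frac{|\nabla_iG|^2}{2m_i},\quad\mathcal D(G)=\sum_i\frac{\nabla_iG\cdot\nabla_i+\frac12\Delta_iG}{m_i}.\tag{30}$$
The operator $\mathcal D$ is anti-Hermitian. We use these formulas three times.

First, fix $\delta_1>0$ and choose $w_0$ so that (27) gives $|\langle\Phi\rangle|\le\delta_1$. For $|\lambda|\le T/\delta_1$, the increments of $\lambda\Phi$ are $O(1/\ell)$, so this bound also holds for $H'+\lambda\Phi$. Hence $\operatorname{Tr}e^{-\beta(H'+\lambda\Phi)}\le eZ'$.

Also $J(\Phi)\le C\ell^{-4}h$. Relations (19), (28) and (30) with $G_\tau=\tau\lambda\Phi$ then give $\langle e^{-\beta\lambda\Phi}\rangle_{H'}\le3$ for large $\ell$. Thus
$$\operatorname{Prob}_{H'}(|\Phi|>\sqrt{\delta_1})\le6e^{-1/\sqrt{\delta_1}}.\tag{31}$$

Second, take $G_\tau=\tau B_1$ with $B_1$ bounded and smooth, and $\mathcal H=H+B_1$. By a gauge transformation, the real part of the interpolating family is unitarily equivalent to $\mathcal H-\tau^2[\operatorname{Re}\omega+(\operatorname{Im}\omega)^2]J(B_1)$. By (29), uniformly in $H$ and $L$,
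$$\frac{\|e^{-\beta B_1/2}e^{-\beta H/2}-e^{-\beta(H+B_1)/2}\|_2}{\|e^{-\beta(H+B_1)/2}\|_2}\to0\quad\text{as}\quad\sup J(B_1)\to0.\tag{32}$$

Third, take $G_\tau=\sum_im_ig_\tau(x_i)$ with $g_\tau=\tau w+\tau^3|\nabla w|^2/6$. In the rest of this section constants may depend on $u_0,w_0,\Lambda$. Since $\dot g-|\nabla g|^2/2=w+O(\ell^{-4})$, the generator (30) is $H'+\mathcal R_\tau-\mathcal D(G_\tau)$. The function $\mathcal R_\tau$ is bounded by $C\ell^{-4}$ times the number of particles in $\mathcal B_{3\ell}$.

Because the weight is proportional to the mass, $\mathcal D(G_\tau)$ moves all species along the same flow $X_\tau$, with velocity $-\nabla g_\tau$. Let $\mathcal U_\tau$ be the corresponding unitary change of variables. Then
$$e^{-G_{\beta/2}}e^{-\beta H/2}=\mathcal U_{\beta/2}\mathcal T,\qquad A_\tau=\mathcal U_\tau^*(H'+\mathcal R_\tau)\,\mathcal U_\tau.$$
The displacement $\xi=X_\tau-\mathrm{id}$ is supported in $\mathcal B_{3\ell}$ and satisfies $|\nabla^k\xi|\le C\ell^{-1-k}$ for $k\le2$.

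For any such $\xi$, let $H'_\xi(s)$ be $H'$ after the unitary change of variables $x\mapsto x^s=x+s\xi(x)$. We claim that for $|s|\le\Lambda+1$ and large $\ell$ there is a form $H_1$, independent of $s$, with
$$\pm\big(H'_\xi(s)-H'-sH_1\big)\le C\ell^{-4}\ln\ell\;h.\tag{33}$$
Transport estimates of this kind were developed for classical Coulomb gases in [15].

The whole change of $B$ and of $\sum e_iU(x_i)$ is at most $C\ell^{-4}N_\theta$. For the other terms we estimate the second derivative in $s$. The kinetic coefficients depend smoothly on $s\nabla\xi$ and $s\nabla^2\xi$, so they contribute at most $C\ell^{-4}(K_\theta+N_\theta)$. The potential $w$ contributes at most $C\ell^{-4}N_\theta$. In the Coulomb energy we divide each charge into $\theta_ie_i$ and $(1-\theta_i)e_i$. The latter charges do not move.

In $\mathcal B_{4\ell}$ the fixed charges create the harmonic potential $v_\theta$. By (10), $|\nabla^kv_\theta|\le C\ell^{-k-1/2}\Psi^{1/2}$ on $\mathcal B_{3\ell}$ for $1\le k\le4$. Put $q(x)=\partial_s^2v_\theta(x^s)$, so that $|\Delta q|\le C\ell^{-13/2}\Psi^{1/2}$. The contribution of the fixed charges is
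$$\Big|\sum_ie_iq(x_i)\Big|=\frac1{4\pi}\Big|\int\phi\,\Delta q\Big|\le C\ell^{-4}\Psi.$$

Next smear the charges $\theta_ie_i$ as in (6). The kernel $|x^s-y^s|^{-1}$ is, up to the factor $4\pi$, the Green function of $-\nabla\cdot M_s\nabla$, where
$$M_s=\det(1+s\nabla\xi)\,(1+s\nabla\xi)^{-1}(1+s\nabla\xi)^{-\mathsf T}.$$
Since $\partial_sM_s=O(\ell^{-2})$ and $\partial_s^2M_s=O(\ell^{-4})$, differentiating the inverse twice bounds the second derivative of the smeared energy by $C\ell^{-4}D_\theta$.

It remains to undo the smearing. The kernel $\partial_s^2|x^s-y^s|^{-1}$ is at most $C\ell^{-4}|x-y|^{-1}$ in modulus, and its second spatial derivatives are at most $C\ell^{-4}|x-y|^{-3}$. The self-energies therefore contribute at most $C\ell^{-4}I$. First-order Taylor terms average to zero on spheres. Thus the error for a pair is at most
$$C\ell^{-4}\theta_i\theta_k\frac{r_i^2+r_k^2}{|x_i-x_k|^3},$$
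and it vanishes unless one particle lies in $\mathcal B_{4\ell}$. Using $r_i^2+r_k^2\le2r_i^3r_k^3(r_i^{-4}+r_k^{-4})$, we bound the sum over these pairs by
$$C\ell^{-4}\sum_k\frac{\theta_k}{r_k}\sum_i{}'\frac{\theta_ir_i^3}{|x_i-x_k|^3}.$$
The balls are disjoint, so the inner sum is bounded by an integral. It is at most $C\ln(\ell/r_k)$ for $|x_k|\le8\ell$, and at most $C(\ell/|x_k|)^3\le C\theta_k$ otherwise. The total is at most $C\ell^{-4}\ln\ell\;I$, which proves (33).

Apart from the $\mathcal R_\tau$ term, the real part of $H'+\omega(A_\tau-H')$ is $(1-s)H'_\xi(0)+sH'_\xi(1)$, with $s=\operatorname{Re}\omega$. In the variables $x^s$ this becomes
$$(1-s)H'_{\xi'}(-s)+sH'_{\xi'}(1-s),\qquad\xi'=\xi\circ(\mathrm{id}+s\xi)^{-1}.$$
The field $\xi'$ obeys the same bounds as $\xi$. The linear terms in (33) cancel. So the whole real part is unitarily equivalent to a form bounded below by $H'-C\ell^{-4}\ln\ell\;h$. By (19), its partition function is at most $Z'\exp(C\ell^{-1}\ln\ell)\le2Z'$. Relation (29) now gives, for any $\Lambda>1$ and sufficiently large $\ell$ and $L$,
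$$\|e^{-G_{\beta/2}}e^{-\beta H/2}-\mathcal U_{\beta/2}e^{-\beta H'/2}\|_2\le3\sqrt{Z'}/\Lambda.\tag{34}$$

Put $g=g_{\beta/2}\ge0$ and $\zeta=(f^2*|x|^{-1})\circ X_{\beta/2}^{-1}$. Then $\zeta(x)=1/|x|$ outside $\mathcal B_{3\ell}$. Define
$$\chi_x=\exp\Big(-2\sum_im_ig(x_i-x)\Big),\qquad\psi_x=\sum_ie_i\zeta(x_i-x),$$
so that $\mathcal U_{\beta/2}^*\psi_0\,\mathcal U_{\beta/2}=\bar\phi$. Given $\delta>0$, choose $\delta_1$ small, then $w_0$, $\Lambda$ and $\ell$ large. Relations (31) and (34) yield, in the Gibbs state of $H$,
$$\langle\chi_x\mathbf 1_{\mathcal A_x}\rangle\le\delta\langle\chi_x\rangle,\qquad\mathcal A_x=\{|U(x)+\psi_x-\varphi_*|>\delta\}.\tag{35}$$
This holds uniformly in the admitted $U$ and $B$, and in $x$ in any bounded set, once $L$ is large.

**6. Local expression for the potential and the screening inequality.**

Let $\hat\phi(y)$ be the average of $\phi$ over the unit ball about $y$. A bar now denotes the average over $|x-y|\le\rho$, and $[\,\cdot\,]_M$ denotes truncation to $[-M,M]$. For $\eta>0$ define
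$$\Theta_y=\frac{\overline{\chi_x\,[\varphi_*-\psi_x+\hat\phi(y)]_M}}{\overline{\chi_x}+\eta}.\tag{36}$$
We have $|\Theta_y|\le M$, and $\Theta_y$ does not contain $U$. The Coulomb tails of $\psi_x$ and $\hat\phi(y)$ cancel. Hence adding a particle at distance $d$ from $y$ changes $\Theta_y$ by at most $C'(1+d)^{-2}$, where $C'$ depends on the parameters in (36).

Put $B_1=T\ln(\overline{\chi_x}+\eta)$. At fixed $\eta$ and $\ell$, its increments are $O(\rho^{-3})$. Since $g\ge0$, we have $|\nabla g|^2\le C'g$, so $\sum_i|\nabla_i\chi_x|^2$ is bounded. Each particle affects only a fraction $O(\rho^{-3})$ of the points $x$. The Schwarz inequality therefore gives $\sup J(B_1)=O(\rho^{-3})$.

Suppose the increments of $B$ are at most $\ell^{-4}/2$. Apply (35) to $H+B_1$, and use (32) on both sides. The ratio of the partition functions of $H+B_1$ and $H$ is at most $1/\eta$. Averaging over $x$, we obtain in the Gibbs state of $H$
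$$\Big\langle\frac{\overline{\chi_x\mathbf 1_{\mathcal A_x}}}{\overline{\chi_x}+\eta}\Big\rangle\le2\delta$$
for sufficiently large $\rho$.

By Jensen's inequality and (20), $\langle-\ln\overline{\chi_x}\rangle$ is bounded independently of $\rho$. Hence $\langle\eta/(\overline{\chi_x}+\eta)\rangle\to0$ as $\eta\to0$, uniformly in $\rho$.

If also $|\nabla U|\le\delta/\rho$, then outside $\mathcal A_x$ the argument of the truncation in (36) differs from $U(y)+\hat\phi(y)$ by at most $2\delta$. By (20), the latter quantity has mean square at most $C(u_0)$. Consequently
$$\langle|\Theta_y-U(y)-\hat\phi(y)|\rangle\le\frac{C(u_0)}M+2\delta+4M\delta+M\Big\langle\frac\eta{\overline{\chi_x}+\eta}\Big\rangle.$$
Choose $M$, $\delta$, $\eta$, $\rho$ in this order. For every $\delta'>0$ we arrive at an observable $\Theta_y$ such that
$$\langle|\Theta_y-U(y)-\hat\phi(y)|\rangle\le\delta'\tag{37}$$
whenever $|U|\le u_0$, the gradient of $U$ and the increments of $B$ are sufficiently small, and $L$ is large. Thus the total potential can be read from the surrounding configuration to any prescribed accuracy.

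Return to the external charge $\sigma_R$. Its self-energy $E_R=\frac12\int\sigma_RU^{ext}$ is a positive constant times $R$. From now on constants may depend on $\sigma,s_1,s_2$. For $|s|,|t|\le\max(|s_1|,|s_2|)$ put
$$F(s,t)=s^2E_R-T\ln\operatorname{Tr}\exp\Big[-\beta\Big(H_s-t\int\sigma_R(y)\Theta_y\,dy\Big)\Big].\tag{38}$$
The gradient of $sU^{ext}$ and the increments of $t\int\sigma_R\Theta$ are $O(1/R)$. So (37) holds in all these states when $R$ is large. We have
$$\partial_sF=\int\sigma_R(sU^{ext}+\langle\phi\rangle),\qquad\partial_tF=-\int\sigma_R\langle\Theta\rangle.$$
Replacing $\phi$ by $\hat\phi$ changes the first integral by $O(1)$, by (20). Since $\int|\sigma_R|\le CR$, relation (37) gives $|\partial_sF+\partial_tF|\le C\delta'R$ for large $R$. Integration along a diagonal yields
$$|F(s,0)-F(0,-s)|\le C\delta'R.\tag{39}$$

Both $F(0,-s)$ and $F(s,0)-s^2E_R$ are concave in $s$. Write $F(s)=F(s,0)$ and take $0<v\le s_2-s_1$. The second concavity gives
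$$F'(s_2)\le\frac{F(s_2)-F(s_2-v)}v+E_Rv,\qquad F'(s_1)\ge\frac{F(s_1+v)-F(s_1)}v-E_Rv.$$
By (39) and the first concavity, the first difference quotient exceeds the second by at most $C\delta'R/v$. Therefore
$$\frac1{\varepsilon_R}=\frac{F'(s_2)-F'(s_1)}{2E_R(s_2-s_1)}\le\frac{v+C\delta'/v}{s_2-s_1}.\tag{40}$$
Letting $L\to\infty$, $R\to\infty$, $\delta'\to0$ and finally $v\to0$ proves (4).

Relation (37) also gives a condition for the limit to be exactly zero. Suppose that, for each observable (36), the unperturbed probability of any fixed deviation of $R^{-1}\int\sigma_R\Theta$ from its mean decays faster than every exponential in $R$, uniformly for large $L$. This is expected in a single phase, but is not proved here.

By (20), the relative entropy of the Gibbs state of $H_s$ with respect to that of $H_0$ is at most $\beta s\int\sigma_R(\langle\phi\rangle_0-\langle\phi\rangle_s)\le CR$. The entropy inequality then makes these deviations improbable for $H_s$ as well. The mean of $R^{-1}\int\sigma_R\Theta$ becomes independent of $s$, and (37) gives $1/\varepsilon_R\to0$.

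Inequality (4) itself needs no such hypothesis. It holds for atomic gases, liquids, crystals and coexisting phases alike. At $T>0$, no equilibrium state of the system (2) responds as a true dielectric over any interval of applied potentials. The coefficient at exactly zero amplitude, the value of $\kappa$ and the case of bosonic nuclei are not settled by this argument.
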